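\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\Rg}{\mathcal R}
\newcommand{\Hp}{\mathcal H}
\newcommand{\er}{\mathrm e}
\newcommand{\ir}{\mathrm i}
\newcommand{\dr}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\y}{\mathbf y}
\newcommand{\xin}{\xi^{\mathrm{in}}}
\newcommand{\xout}{\xi^{\mathrm{out}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
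\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Hearing a domain from its corners:\\
Uniqueness in the inverse sloshing and Steklov problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one can hear the shape of a canal. For almost every pair of contact angles, a planar container whose walls are straight near the free surface is determined among all such containers by its sloshing eigenvalues. Away from the two corners, the walls and the bottom need only be Lipschitz. We prove a similar theorem for the Steklov problem on domains with corners. In particular, almost every polygon, convex or not, is determined by its Steklov spectrum among polygons with at most as many sides. The eigenvalues are needed only modulo $O(k^{-\infty})$: their asymptotics encode the whole Laurent series of a conformal map at a corner.
\end{abstract}

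\tableofcontents

\section{Introduction and main results}

\subsection{The sloshing and Steklov problems}
Let $\Omega\subset\mathbb C$ be a bounded simply connected Lipschitz domain. Split its boundary into a part $S$ of length $L$ and a remainder $\W$, and consider the eigenvalue problem
\begin{equation}\label{eq:problem}
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\lambda u\ \text{ on }S,\qquad \partial_\nu u=0\ \text{ on }\W,
\end{equation}
where $\nu$ is the outward normal. We call a boundary point a \emph{straight corner} if $\Omega$ coincides with a sector in some neighbourhood of this point, however small. We work with two classes of domains.

\begin{definition}\label{def:classes}
(a) $\Omega$ is a \emph{container} if $S$ is a line segment whose endpoints are straight corners. If $\alpha,\beta\in(0,2\pi)$ are the angles at these corners, the \emph{exponents} of $\Omega$ are $\mu_1=\frac{\pi}{2\alpha}$ and $\mu_2=\frac{\pi}{2\beta}$.

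(b) $\Omega$ is a \emph{curvilinear $m$-gon with straight corners}, $m\ge1$, if $S=\partial\Omega$ consists of $m$ arcs of class $C^\infty$ joined at $m$ straight corners. If $\alpha_1,\dots,\alpha_m\in(0,2\pi)$ are the angles, the \emph{exponents} of $\Omega$ are $\mu_j=\frac{\pi}{\alpha_j}$.
\end{definition}

In case (a), \eqref{eq:problem} is the \emph{sloshing problem}. Here $\Omega$ is the cross-section of a canal, $S$ is the surface of the fluid at rest, $\W$ is formed by the walls and the bottom, and the eigenvalues are proportional to the squared frequencies of free oscillations. In case (b), \eqref{eq:problem} is the \emph{Steklov problem}. In both cases the spectrum is a sequence $0=\lambda_1<\lambda_2\le\dots$, the traces of the eigenfunctions $u_k$ can be chosen to form an orthonormal basis of $L^2(S)$, and Weyl's law
\begin{equation}\label{eq:weyl}
\lambda_kL=\pi k+o(k)
\end{equation}
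holds, see \cite{Ag,KLP}.

Does the spectrum determine $\Omega$? We answer this question using only the asymptotic behaviour of the spectrum. Call $\Omega$ and $\tilde\Omega$ \emph{almost isospectral} if
\begin{equation}\label{eq:almost}
\lambda_k(\Omega)-\lambda_k(\tilde\Omega)=O(k^{-N})\quad\text{for every }N.
\end{equation}

\subsection{Hearing the shape of a container}
Confirming a conjecture of Fox and Kuttler \cite{FK}, Levitin, Parnovski, Polterovich and Sher \cite{LPPS1} proved that for acute angles
\begin{equation}\label{eq:FK}
\lambda_kL=\pi\Big(k-\frac12\Big)-\frac{\pi}{4}(\mu_1+\mu_2)+o(1).
\end{equation}
Thus one can hear $L$ and $1/\alpha+1/\beta$. The formula says nothing about the bottom, which is natural since the $k$th mode lives in a layer of depth about $1/k$ below the surface. We show that the remainder in \eqref{eq:FK} nevertheless contains the entire container.

Our condition on the angles involves a countable set $\E$ with $\mathbb Q\subset\E\subset\mathbb R$. It does not depend on any domain, and is defined in Subsection \ref{ss:E}.

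\begin{definition}\label{def:nonres}
A tuple $(\mu_1,\dots,\mu_m)$ is \emph{non-resonant} if $r_0+r_1\mu_1+\dots+r_m\mu_m\notin\E$ for all rational $r_0,\dots,r_m$ with $(r_1,\dots,r_m)\neq0$.
\end{definition}

This excludes countably many hyperplanes in $\mathbb R^m$, and countably many points when $m=1$. It implies that $1,\mu_1,\dots,\mu_m$ are rationally independent.

\begin{theorem}\label{thm:slosh}
Let $\Omega$ be a container with non-resonant exponents. Then every container almost isospectral to $\Omega$ is congruent to $\Omega$.
\end{theorem}

No symmetry, convexity or smoothness of the bottom is required, and the angles of the second container are arbitrary. Equal angles are resonant, so symmetric containers need a separate statement.

\begin{theorem}\label{thm:symm}
Let $\Omega$ and $\tilde\Omega$ be almost isospectral containers, each symmetric about the perpendicular bisector of its free surface. If $\Omega$ has angles $\alpha$ and the number $\mu=\frac{\pi}{2\alpha}$ is non-resonant, then $\Omega$ and $\tilde\Omega$ are congruent.
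\end{theorem}

\begin{remark}
Infinitely many angles must be excluded in both theorems. By \cite[Theorem 1.10]{LPPS1}, for each $q\in\mathbb N$ all containers with $\alpha=\beta=\frac\pi{2q}$ and a given $L$ are almost isospectral.
\end{remark}

We know of no earlier theorem which recovers a bottom of arbitrary shape from the sloshing spectrum. When $S$ is not required to be a segment, isospectral pairs for \eqref{eq:problem} were constructed in \cite{GHW}.

\subsection{The inverse Steklov problem for domains with corners}
Whether the Steklov spectrum determines a planar domain was asked in \cite[Open Problem 6]{GP}. All smooth simply connected domains of a given perimeter are almost isospectral \cite{Ro,Ed}, and Hu, Shi and Tang \cite{HST} recently found non-congruent analytic convex domains which are exactly isospectral. Uniqueness is known for some special shapes: the disk \cite{Ed}, circular annuli \cite{JW}, and rectangles among rectangles \cite{GLPS}.

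For curvilinear polygons, the eigenvalues were described up to $o(1)$ in \cite{LPPS2} for angles less than $\pi$, and by Galkowski, Malagutti and Wang \cite{GMW} for all angles and with higher precision. Krymski, Levitin, Parnovski, Polterovich and Sher \cite{KLPPS} deduced from \cite{LPPS2} that generically the spectrum determines the side lengths and, up to sign, the numbers $\cos\frac{\pi\mu_j}2$. These data do not see the shape of the sides. For convex polygons with straight sides, Dryden, Gordon, Moreno, Rowlett and Villegas-Blas \cite{D1,D2} proved that isospectral sets are generically finite. They obtained uniqueness in several classes, including almost all triangles and generic polygons with only obtuse angles. We prove the following.

\begin{theorem}\label{thm:stek}
Let $\Omega$ be a curvilinear $m$-gon with straight corners, non-resonant exponents and rationally independent side lengths. Let $\tilde\Omega$ be any curvilinear polygon with at most $m$ corners, all straight. If $\tilde\Omega$ is almost isospectral to $\Omega$, then it is congruent to $\Omega$.
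\end{theorem}

\begin{corollary}\label{cor:one}
For all but countably many $\alpha\in(0,2\pi)$, every curvilinear $1$-gon with a straight corner of angle $\alpha$ is determined by its Steklov spectrum among all curvilinear $1$-gons with a straight corner.
\end{corollary}

\begin{corollary}\label{cor:poly}
For each $m\ge3$, almost every $m$-gon with straight sides is determined by its Steklov spectrum among all polygons with at most $m$ sides.
\end{corollary}

Here ``almost every'' refers to Lebesgue measure on the positions of the vertices. Note that any smooth simply connected domain can be turned into one covered by Corollary \ref{cor:one} by changing it in an arbitrarily small neighbourhood of one boundary point.

\begin{remark}
Our proofs use that the corners of both domains are straight. We make no claim about curved corners, or about exactly isospectral domains at the excluded angles.
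\end{remark}

\subsection{Outline of the approach}
A surface wave of high frequency $\sigma$ decays exponentially away from $S$. When it is scattered by a corner with exponent $\mu$, it also emits a non-oscillating field, which is a sum of multipoles of strengths $\sigma^{-n\mu}$, $n\ge1$. This field fills the domain, returns to the corner, and slightly changes the scattered wave. That such an effect makes Steklov eigenvalues depend on non-local data at the order $\sigma^{-2\mu}$ was shown in examples by Galkowski and Wang \cite{GW}, see also \cite{GMW}. We follow it to all orders.

As in \cite{LPPS1}, we build quasimodes from Peters' solutions of the sloping beach problem \cite{Pe}. We use an infinite family of these solutions, and match them to a harmonic field in $\Omega$ by the method of matched expansions \cite{Il}. The outcome is a quantization condition $P=0$, where $P$ is a formal series in $\sigma^{-1}$ and the $\sigma^{-\mu_j}$. Weyl's law shows that the quasimodes account for all eigenvalues outside a set of density zero. This suffices to prove that $P$ is a spectral invariant, so completeness of the quasimodes is never needed.

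The terms of $P$ which are pure powers of $\sigma^{-\mu_1}$ depend on the shape of $\Omega$ only through the Grunsky coefficients of a conformal map with a pole at the first corner. We show that these terms determine the Laurent series of the map, provided countably many meromorphic functions do not vanish at $\mu_1$. These functions are shown to be non-trivial by letting the angle tend to zero. Since the corner is straight, the Laurent series converges, and analytic continuation recovers $\Omega$.

Two parts of this scheme have relatives elsewhere. Conformal maps are recovered from multipole responses in the inverse conductivity problem in \cite{KLL}. Our extraction of odd coefficients from quadratic terms parallels Zelditch's argument for analytic drums \cite{Ze}.

\subsection{Plan of the paper}
Section \ref{s:model} introduces the model solutions, and Section \ref{s:quasi} assembles them into quasimodes. In Section \ref{s:inv} we prove that $P$ is a spectral invariant. In Section \ref{s:alg} we recover the conformal map from $P$, and in Section \ref{s:proofs} we deduce the main results. The properties of the sloping beach solutions are proved in Appendix \ref{app}.

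\section{Model solutions}\label{s:model}

\subsection{The sloping beach problem}
Let $\mu>0$ and $a=\frac\pi{2\mu}$. Let $\mathfrak S=\{z=r\er^{\ir\theta}:|\theta|<a\}$, regarded as a sector on the Riemann surface of the logarithm. The function
\[
w=\ir z^\mu
\]
maps $\mathfrak S$ onto the upper half-plane. The model problem is
\begin{equation}\label{eq:robin}
\Delta\phi=0\ \text{ in }\mathfrak S,\qquad \partial_\nu\phi=\phi\ \text{ on the rays }\theta=\pm a.
\end{equation}
For $p\in\mathbb R$, let $\Hp_p$ be the space of functions $\Im\big(z^pQ(\log z)\big)$, where $Q$ is a complex polynomial. We say that they have \emph{degree} $p$.

\begin{lemma}\label{lem:Hp}
A non-zero element of $\Hp_p$ vanishes on both rays if and only if $p=k\mu$ with $k\in\mathbb Z\setminus\{0\}$ and it is a multiple of $\Im w^k$. For any real polynomials $g_\pm$, some element of $\Hp_p$ equals $r^pg_\pm(\log r)$ on $\theta=\pm a$.
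\end{lemma}

\begin{proof}
Put $\zeta=\log z$. If $\er^{p\zeta}Q(\zeta)\not\equiv0$ is real on the lines $\Im\zeta=\pm a$, then by Schwarz reflection it has period $4\ir a$. Hence $Q$ is constant and $p\in\mu\mathbb Z$, which gives the first claim. If $p\notin\mu\mathbb Z$, the map $Q\mapsto(g_+,g_-)$ is therefore injective. It does not raise the degrees of the polynomials, so it is onto. If $p=k\mu$, use the functions $\Im(\ir w^k\zeta^l)$ and $\Im(w^k\zeta^{l+1})$, $l\ge0$. After division by the real factor $w^k$, their values on the two rays have leading terms $(\log r)^l$ and $\pm(l+1)a(\log r)^l$ respectively, so they span all boundary data.
\end{proof}

A \emph{formal solution} of \eqref{eq:robin} is a series $\sum_ph_p$ with $h_p\in\Hp_p$, with finitely many terms of degree above any given number, such that $h_{p-1}=\partial_\nu h_p$ on the rays for all real $p$. Using Lemma \ref{lem:Hp}, fix for each $k\in\mathbb Z\setminus\{0\}$ a formal solution
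\[
E_k=\sum_{l\ge0}E_{k,l},\qquad E_{k,0}=\Im w^k,\qquad E_{k,l}\in\Hp_{k\mu-l},
\]
which is even in $\theta$ for odd $k$, and odd in $\theta$ for even $k$. The top term of any formal solution vanishes on the rays. Subtracting multiples of the $E_k$ one after another, we see that every formal solution is uniquely a series in the $E_k$ with $k$ bounded above.

Let $s_\pm=r\cos(a\mp\theta)$ and $t_\pm=r\sin(a\mp\theta)$ be the coordinates along and across the ray $\theta=\pm a$. Fix smooth cut-offs $\omega_\pm(\theta)$ which equal $1$ near $\pm a$ and vanish for $|\theta\mp a|\ge\frac12\min(a,1)$. Set
\begin{equation}\label{eq:chi}
\chi_n=\frac\pi4(1-\mu)+\frac{\pi\mu n}2,
\end{equation}
and for irrational $\mu$ define real numbers $b_l$ by the formal identity
\begin{equation}\label{eq:b}
b(y)=\sum_{l\ge0}b_ly^l=\exp\sum_{l\ge1}\frac{y^l}{2l\cos\pi\mu l}.
\end{equation}

\begin{theorem}\label{thm:peters}
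There are a real number $\varrho\neq0$ and real solutions $\phi_n$, $n\ge0$, of \eqref{eq:robin}, smooth on $\overline{\mathfrak S}\setminus\{0\}$, with the following properties.
\begin{enumerate}
\item[(i)] $\phi_n(\bar z)=(-1)^n\phi_n(z)$, and $\nabla\phi_n=O(r^{c-1})$ as $r\to0$, for some $c>0$.
\item[(ii)] We have
\[
\phi_n=\varrho\sum_\pm(\mp1)^n\omega_\pm(\theta)\,\er^{-t_\pm}\cos(s_\pm-\chi_n)+R_n,\qquad
R_n\sim\sum_{k\le n-1,\ k\neq0}T_{kn}E_k\quad(r\to\infty).
\]
The expansion is uniform in $\theta$ and may be differentiated.
\item[(iii)] $T_{kn}=0$ if $n-k$ is even, and $T_{k,k+1}\neq0$ for $k\ge1$. If $\mu$ is irrational and $k=n-1-2l$, then $T_{kn}=b_l/\Gamma(1+k\mu)$.
\end{enumerate}
\end{theorem}

For $a\le\pi/2$, the functions $\phi_0$ and $\phi_1$ are the Peters solutions used in \cite{LPPS1}, reflected across the wall. We prove the theorem in Appendix \ref{app}.

\subsection{The conformal map at a corner}\label{ss:conf}
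Let $\Omega$ be as in Definition \ref{def:classes}, with $m=2$ for a container. From now on, ``polygon'' means a curvilinear polygon with straight corners. At the $j$th corner choose a coordinate $z_j=r_j\er^{\ir\theta_j}$, obtained from the standard one by an isometry which may reverse orientation. We choose it so that near the corner a polygon is given by $|\theta_j|<a_j$, and a container by $-a_j<\theta_j<0$, with the wall at $\theta_j=0$. In both cases $a_j=\frac\pi{2\mu_j}$. We put $w_j=\ir z_j^{\mu_j}$, and mark other objects attached to this corner by the index $j$.

\medskip
\noindent\textbf{Convention.} \emph{For a container, all functions near a corner are extended evenly in $\theta_j$. Thus $\phi_n$ occurs only with even $n$, while $E_k$, and the functions $V_{jk}$ below, occur only with odd $k$.}
\medskip

For a polygon, let $f_j$ be a conformal map, holomorphic in $z_j$, of $\Omega$ onto the lower half-plane which sends the $j$th corner to $\infty$. For a container, let $f_j$ map $\Omega$ onto the quadrant $\{\Re f>0,\ \Im f<0\}$, sending the $j$th corner to $\infty$ and the other corner to $0$. Then $S$ goes to the positive real axis. By Schwarz reflection, $f_j$ is a meromorphic function of $w_j$ near $0$, with a simple pole and real coefficients. For a container it is odd. We may therefore normalise it so that
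\begin{equation}\label{eq:f}
f_j=w_j^{-1}\Big(1+\sum_{k\ge2}x_kw_j^k\Big),\qquad x_k\in\mathbb R.
\end{equation}
We call $x=(x_k)$ the \emph{Laurent sequence} of the corner. For a container, $x_k=0$ for odd $k$. For a polygon, replacing $z_j$ by $\bar z_j$ changes $x_k$ to $(-1)^kx_k$.

\begin{lemma}\label{lem:rigid}
A Laurent sequence is never identically zero. Two containers, or two polygons, which have corners with the same exponent and the same Laurent sequence are congruent.
\end{lemma}

\begin{proof}
The inverse map $f_j\mapsto z_j$ is holomorphic on the half-plane or quadrant, and near infinity it is determined by $\mu_j$ and the convergent series \eqref{eq:f}. Hence it is determined everywhere, and so is its image. If $x=0$, this map is $z_j=(\ir f_j)^{-1/\mu_j}$, which is unbounded.
\end{proof}

We recall some classical facts \cite[Chapter 4]{Du}. Given a series $f$ of the form \eqref{eq:f}, its \emph{Faber polynomials} $\Phi_n$ and \emph{Grunsky coefficients} $\gamma_{kn}$ are defined by
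\[
\Phi_n(f)=w^{-n}+n\sum_{k\ge1}\gamma_{kn}w^k,\qquad n\ge1.
\]
They are real, and $\gamma_{kn}=\gamma_{nk}$. If $x_k$ is given weight $k$, then $\gamma_{kn}$ is a polynomial in $x$ of weight $k+n$, with linear part $x_{k+n}$. Since $\Phi_1(f)=f$ and $\Phi_2(f)=f^2-2x_2$,
\begin{equation}\label{eq:grunsky}
\gamma_{N-1,1}=x_N,\qquad \gamma_{N-2,2}=x_N+\frac12\sum_{k+l=N}x_kx_l.
\end{equation}

\subsection{Multipole solutions in the domain}
Put $V^0_{jn}=\Im\Phi_n(f_j)$, using the Faber polynomials of $f_j$. This harmonic function vanishes on $S$. For a container, $n$ is odd and $\Phi_n$ is an odd polynomial, so $V_{jn}^0$ satisfies the Neumann condition on $\W$. Near the $i$th corner, Schwarz reflection gives
\begin{equation}\label{eq:g}
V^0_{jn}=\delta_{ij}\Im w_i^{-n}+\sum_{k\ge1}g_{ik,jn}\Im w_i^k,\qquad\text{with }g_{jk,jn}=n\gamma_{kn}.
\end{equation}
We now correct $V_{jn}^0$ so that it formally satisfies $\partial_\nu V=\sigma V$ on $S$, where $\sigma$ is a large parameter. At the $i$th corner write
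\[
\hat E_k=\sigma^{-k\mu_i}E_k(\sigma z_i)=\sum_{l\ge0}\sigma^{-l}\hat E_{k,l}.
\]
Here $\hat E_{k,l}$ is a polynomial in $\log\sigma$ with coefficients in $\Hp_{k\mu_i-l}$. We have $\hat E_{k,0}=\Im w_i^k$, and $\hat E_{k,l+1}=\partial_\nu\hat E_{k,l}$ on the rays.

\begin{lemma}\label{lem:outer}
There are formal series
\[
V_{jn}=\sum_{l\ge0}\sigma^{-l}V^l_{jn},\qquad G_{ik,jn}=g_{ik,jn}+\sum_{l\ge1}\sigma^{-l}g^l_{ik,jn},
\]
whose coefficients are real and polynomial in $\log\sigma$, with the following properties. Each $V^l_{jn}$ is harmonic in $\Omega$. Away from the corners it belongs to $H^1$, is smooth up to $S$, and satisfies the Neumann condition on $\W$ weakly. On $S$ we have $V^{l+1}_{jn}=\partial_\nu V^l_{jn}$. At each order in $\sigma^{-1}$ there is a differentiable asymptotic expansion
\begin{equation}\label{eq:outer}
V_{jn}\sim\delta_{ij}\hat E_{-n}+\sum_{k\ge1}G_{ik,jn}\hat E_k,\qquad r_i\to0.
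\end{equation}
\end{lemma}

\begin{proof}
The order $\sigma^0$ is \eqref{eq:g}. Suppose all terms up to the order $\sigma^{-l}$ have been found. The coefficient of $\sigma^{-l-1}$ on the right of \eqref{eq:outer} is $\Xi_i+\sum_kg^{l+1}_{ik,jn}\Im w_i^k$, where $\Xi_i$ is a known series of harmonic terms whose degrees tend to $+\infty$. By the recursion for $\hat E_{k,l}$, the restriction of $\Xi_i$ to the rays is the expansion of $\partial_\nu V^l_{jn}$.

Let $M$ be large. Truncate each $\Xi_i$ at degree $M$, multiply it by a fixed radial cut-off, and call the sum over all corners $V'$. Let $V''\in H^1(\Omega)$ solve
\[
\Delta V''=-\Delta V'\ \text{ in }\Omega,\qquad V''=\partial_\nu V^l_{jn}-V'\ \text{ on }S,\qquad\partial_\nu V''=0\ \text{ on }\W.
\]
Near the $i$th corner $V''$ is harmonic, and its Dirichlet data are $O(r_i^M)$, with the corresponding bounds on derivatives. By the standard expansion for the Dirichlet problem in a sector \cite{Ko}, $V''$ is a finite combination of the $\Im w_i^k$, $k\ge1$, plus a remainder $O(r_i^{M-1})$ which may be differentiated. By uniqueness in $H^1$, the function $V^{l+1}_{jn}=V'+V''$ does not depend on $M$. It therefore has the required expansion, and this defines $g^{l+1}_{ik,jn}$. The construction is linear, so it is applied to each power of $\log\sigma$ separately.
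\end{proof}

\section{Quasimodes of arbitrary order}\label{s:quasi}

\subsection{Matching}
Put $\eps_j=\sigma^{-\mu_j}$. Let $\Rg$ be the ring of formal series $\sum_pQ_p(\log\sigma)\sigma^{-p}$, where the $Q_p$ are complex polynomials and
\begin{equation}\label{eq:semigroup}
p\in\mathbb N_0+\mu_1\mathbb N_0+\dots+\mu_m\mathbb N_0.
\end{equation}
We call $p$ the \emph{order} of a term. Only finitely many orders lie below any given number. Hence an infinite sum of elements of $\Rg$ is defined whenever their lowest orders tend to infinity.

Near the $j$th corner we look for a quasimode of the form $\sum_{n\ge0}c_{jn}\phi_n(\sigma z_j)$. By Theorem \ref{thm:peters}, its non-oscillating part has the expansion
\begin{equation}\label{eq:d}
\sum_{k\neq0}d_{jk}E_k(\sigma z_j),\qquad d_{jk}=\sum_{n}T^j_{kn}c_{jn}.
\end{equation}
Away from the corners we take the non-oscillating part to be
\begin{equation}\label{eq:V}
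V=\sum_j\sum_{n\ge1}\eps_j^n\,d_{j,-n}V_{jn}.
\end{equation}
By \eqref{eq:outer}, the expansion of $V$ at every corner coincides with \eqref{eq:d} provided that
\begin{equation}\label{eq:match}
d_{ik}=\sum_j\sum_{n\ge1}\eps_i^k\eps_j^n\,G_{ik,jn}\,d_{j,-n}\qquad\text{for all $i$ and all }k\ge1.
\end{equation}

Let $\mathbf c$ be the vector formed by the $c_{jn}$ with $n\le1$. It has $2m$ components for a polygon and two for a container.

\begin{lemma}\label{lem:match}
For each complex vector $\mathbf c$, the system \eqref{eq:match} has a unique solution with $c_{i,k+1}\in\eps_i^k\Rg$ for all $k\ge1$. It depends linearly on $\mathbf c$, with real coefficients.
\end{lemma}

\begin{proof}
Write $c_{i,k+1}=\eps_i^kc'_{ik}$. After division by $\eps_i^k$, \eqref{eq:match} reads
\[
T^i_{k,k+1}c'_{ik}=-\sum_{l>k}T^i_{k,l+1}\eps_i^{l-k}c'_{il}+\sum_j\sum_{n\ge1}\eps_j^nG_{ik,jn}d_{j,-n}.
\]
Here $T^i_{k,k+1}\neq0$, and the right-hand side raises orders by at least $\min_j\mu_j$. So iteration converges in $\Rg$ to the unique solution.
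\end{proof}

The corners divide $S$ into $m_0$ \emph{sides} of lengths $\ell=(\ell_1,\dots,\ell_{m_0})$, where $m_0=m$ for a polygon and $m_0=1$ for a container. The $2m_0$ \emph{ends} of the sides are labelled by $h=(j,\pm)$, according to the ray $\theta_j=\pm a_j$. Only $(j,-)$ occurs for a container. The oscillating part of $\sum_nc_{jn}\phi_n(\sigma z_j)$ along the end $h$ is
\begin{equation}\label{eq:wave}
\er^{-\sigma t_\pm}\big(\xin_h\er^{-\ir\sigma s_\pm}+\xout_h\er^{\ir\sigma s_\pm}\big),\qquad
\xin_h=\frac{\varrho_j}2\sum_n(\mp1)^n\er^{\ir\chi_{jn}}c_{jn},
\end{equation}
and $\xout_h$ is given by the same sum with $\er^{-\ir\chi_{jn}}$. Thus $\xin=X\mathbf c$ and $\xout=\overline X\mathbf c$ for a $2m_0\times2m_0$ matrix $X$ over $\Rg$. Its part of order zero comes from $n\le1$, and is a constant invertible matrix. We can therefore define the \emph{scattering matrix}
\[
\Sigma=\overline XX^{-1}.
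\]
Its part of order zero, $\Sigma_0$, is unitary and block diagonal, with one block for each corner. By \eqref{eq:chi}, the $j$th block is
\begin{equation}\label{eq:S0}
\er^{-2\ir\chi_{j0}}=-\ir\er^{\ir\pi\mu_j/2}\quad\text{(container)},\qquad
\begin{pmatrix}-\ir\cos\frac{\pi\mu_j}2&\sin\frac{\pi\mu_j}2\\[2pt] \sin\frac{\pi\mu_j}2&-\ir\cos\frac{\pi\mu_j}2\end{pmatrix}\quad\text{(polygon)}.
\end{equation}

For $\y\in\mathbb C^{m_0}$, let $Y(\y)$ be the matrix which interchanges the two ends of each side $e$ and multiplies them by $y_e$. Write $\er^{\ir\sigma\ell}=(\er^{\ir\sigma\ell_e})_e$. The waves \eqref{eq:wave} at the two ends of every side fit together exactly when $\xin=Y(\er^{\ir\sigma\ell})\xout$.

\subsection{The quasimode estimate}
A superscript $K$ on $X$, $c_{jn}$ or $V$ denotes the finite sum of the terms of order at most $K$, regarded as a function of $\sigma$. Put $\Sigma^K=\overline{X^K}(X^K)^{-1}$. Up to $O(\sigma^{-K})$, this is the sum of the terms of $\Sigma$ of order at most $K$.

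\begin{proposition}\label{prop:quasi}
For each $K>3$ there is $C$ such that the following holds for $\sigma\ge C$ and $0\le\delta\le1$. If
\[
\big|\big(\Id-Y(\er^{\ir\sigma\ell})\Sigma^K(\sigma)\big)\xi\big|\le\delta|\xi|
\]
for all $\xi$ in a subspace of dimension $d$, then at least $d$ eigenvalues of \eqref{eq:problem}, counted with multiplicity, lie within $C(\delta+\sigma^{(3-K)/2})$ of $\sigma$.
\end{proposition}

\begin{proof}
Given $\xi$ in the subspace, put $\xin=\xi$, $\xout=\Sigma^K\xi$ and $\mathbf c=(X^K)^{-1}\xi$. We construct a function $U$ which depends linearly on $\xi$, and state the estimates for $|\xi|=1$.

\emph{Near the corners.} The function $U_j=\sum_nc^K_{jn}\phi_n(\sigma z_j)$ is a finite sum. By Theorem \ref{thm:peters}(i), near the $j$th corner it belongs to $H^1$ and is a weak solution of \eqref{eq:problem} with $\lambda=\sigma$.

\emph{Along the sides.} Let the side $e$ have ends $h$ and $h'$. Let $s$ be arc length from $h$, let $t$ be the distance from the side, and put $y=\er^{\ir\sigma\ell_e}$. Take a smooth function $\psi(s)$ equal to $0$ near $h$ and to $1$ near $h'$. Extend $s$ and $\psi$ off the side to smooth functions $\mathfrak z=s+\ir t+O(t^2)$ and $\psi$ which satisfy the Cauchy--Riemann equations, for the orientation given by $(s,t)$, to infinite order at $t=0$. Near the ends, where the side is straight, we take $\mathfrak z=s+\ir t$ and $\psi$ constant. Consider
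\[
\big((1-\psi)\xout_h+\psi y^{-1}\xin_{h'}\big)\er^{\ir\sigma\mathfrak z}
+\big((1-\bar\psi)\xin_h+\bar\psi y\,\xout_{h'}\big)\er^{-\ir\sigma\bar{\mathfrak z}}.
\]
Near the two ends this is \eqref{eq:wave}. Multiply it by a fixed cut-off to a thin neighbourhood of the side, which equals $\omega_\pm(\theta_j)$ near the corners. Let $W$ be the sum of these functions over all sides. Then $\partial_\nu W-\sigma W=O(\delta)$ on $S$. In the region where all $r_j\ge\sigma^{-1/2}$ we have $\Delta W=O(\sigma^{-N})$ for every $N$. Indeed, $t^N\er^{-\sigma t/2}=O(\sigma^{-N})$, and the cut-offs vary there only where $\sigma t\ge c\,\sigma^{1/2}$.

\emph{The non-oscillating part.} By \eqref{eq:match}, the expansion of $V$ at the $j$th corner and the series \eqref{eq:d} are the same formal double series. Its terms are $\sigma^{-p}$ times a function of $z_j$ of some degree $p'$, times powers of $\log\sigma$. Here $p\ge0$ is the order of the term in $V$, and $p+p'\ge0$ is its order when it is written in the variable $\sigma z_j$. For $r_j\asymp\sigma^{-1/2}$ its size is $\sigma^{-p/2-(p+p')/2}$, up to logarithms.

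The expansion of $V^K$ consists of the terms with $p\le K$. The expansion of $U_j-W=\sum_nc_{jn}^KR_n(\sigma z_j)$ consists of those with $p+p'\le K$. Both functions thus equal the sum of the terms which satisfy both inequalities, up to $O(\sigma^{-K/2})$. Therefore
\begin{equation}\label{eq:overlap}
\nabla^l(U_j-W-V^K)=O(\sigma^{(l-K)/2})\qquad\text{for }\sigma^{-1/2}\le r_j\le2\sigma^{-1/2},\quad l=0,1,2.
\end{equation}
Write $V=\sum_p\sigma^{-p}V_{(p)}$. By Lemma \ref{lem:outer}, on $S$ we have
\[
(\partial_\nu-\sigma)V^K=\sum_{K-1<p\le K}\sigma^{-p}\partial_\nu V_{(p)}.
\]
All degrees in the corner expansions of $V_{(p)}$ are at least $-p$. So this sum is $O(\sigma^{1-K/2})$ where all $r_j\ge\sigma^{-1/2}$.

\emph{Gluing.} Let $\vartheta_j=\vartheta(\sigma^{1/2}r_j)$, where $\vartheta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $\partial_\nu\vartheta_j=0$ on $\partial\Omega$. The function
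\[
U=\sum_j\vartheta_jU_j+\Big(1-\sum_j\vartheta_j\Big)(W+V^K)\in H^1(\Omega)
\]
satisfies the Neumann condition on $\W$. By the estimates above, $\Delta U=O(\sigma^{1-K/2})$ in $\Omega$ and $\partial_\nu U-\sigma U=O(\delta+\sigma^{1-K/2})$ on $S$. Hence for all $\varphi\in H^1(\Omega)$
\begin{equation}\label{eq:weak}
\Big|\int_\Omega\nabla U\cdot\nabla\bar\varphi-\sigma\int_SU\bar\varphi\Big|
\le C\delta\|\varphi\|_{L^2(S)}+C\sigma^{1-K/2}\|\varphi\|_{H^1(\Omega)}.
\end{equation}
All terms of $V$ have positive order. So on a fixed short interval near each end, not containing the corner, $U$ equals \eqref{eq:wave} up to $o(1)$. Thus $\|U\|_{L^2(S)}\ge c>0$.

Suppose that fewer than $d$ eigenvalues lie within $\eta$ of $\sigma$, where $0<\eta\le\sigma$. Choose a unit vector $\xi$ for which $U$ is orthogonal in $L^2(S)$ to their eigenfunctions. Take $\varphi=\sum(\lambda_k-\sigma)^{-1}(U,u_k)_{L^2(S)}u_k$, summed over the other eigenvalues. The left side of \eqref{eq:weak} is then $\|U\|^2_{L^2(S)}$, while
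\[
\|\varphi\|_{L^2(S)}\le\eta^{-1}\|U\|_{L^2(S)},\qquad\|\varphi\|_{H^1(\Omega)}\le C\sigma^{1/2}\eta^{-1}\|U\|_{L^2(S)}.
\]
It follows that $\eta\le C(\delta+\sigma^{(3-K)/2})$.
\end{proof}

\subsection{The characteristic series}

\begin{definition}
The \emph{characteristic series} of $\Omega$ is $P(\y)=\det(\Id-Y(\y)\Sigma)$. Its part of order zero is $P_0(\y)=\det(\Id-Y(\y)\Sigma_0)$.
\end{definition}

This is a polynomial in $\y$ of degree at most $2m_0$, with coefficients in $\Rg$ and with $P(0)=1$. For a container,
\begin{equation}\label{eq:Pcont}
P(y)=1-(\Sigma_{12}+\Sigma_{21})y-(\det\Sigma)y^2,\qquad P_0(y)=1+\er^{\ir\pi(\mu_1+\mu_2)/2}y^2,
\end{equation}
and the equation $P_0(\er^{\ir\sigma L})=0$ gives the main terms of \eqref{eq:FK}. For a polygon,
\begin{equation}\label{eq:Ppoly}
P_0(\y)=\sum_JC_J\prod_{e\in J}y_e^2-2\Big(\prod_j\sin\frac{\pi\mu_j}2\Big)y_1\cdots y_m,\qquad C_J=\prod_{j\in\partial J}\cos\frac{\pi\mu_j}2.
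\end{equation}
Here $J$ runs over all sets of sides, and $\partial J$ is the set of corners at which a side in $J$ meets a side not in $J$. This is the polynomial found in \cite{LPPS2}.

To check \eqref{eq:Ppoly}, identify each end with its side directed towards it, and expand the determinant in cycles. A non-zero entry of $Y\Sigma_0$ leads from a directed side either to the next side or to its own reverse. So a cycle either runs back and forth along an arc, or goes once around the boundary. Hence only the listed monomials occur. The coefficient of $\prod_{e\in J}y_e^2$ is $(-1)^{|J|}$ times the principal minor of $\Sigma_0$ on the ends of the sides in $J$, and this equals $C_J$. The coefficient of $y_1\cdots y_m$ is minus the sum, over the two directions around the boundary, of the products of the off-diagonal entries met on the way. This last rule is valid for any matrix with the same block structure as $\Sigma_0$.

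\section{The spectrum determines the characteristic series}\label{s:inv}

\subsection{The leading order}
Let $\mathbb T$ be the torus $|y_1|=\dots=|y_{m_0}|=1$. For $\y\in\mathbb T$ put
\[
F_\y(t)=P_0\big((\er^{\ir t\ell_e}y_e)_e\big)=\det\big(\Id-\er^{\ir t\mathbf L}Y(\y)\Sigma_0\big),\qquad F=F_{(1,\dots,1)},
\]
where $\mathbf L$ is the diagonal matrix which assigns to each end the length of its side. We use some standard facts from the theory of quantum graphs \cite{BK}. Since $Y(\y)\Sigma_0$ is unitary, all zeros of $F_\y$ are real. For real $t$, the eigenvalues of $\er^{\ir t\mathbf L}Y(\y)\Sigma_0$ have analytic phases, whose derivatives are positive and sum to $2L$. Hence the order of a zero of $F_\y$ equals the dimension of the corresponding kernel, and $F$ has $LT/\pi+O(1)$ zeros in $[0,T]$.

For a continuous compactly supported function $g\ge0$ set, counting multiplicities,
\[
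\mathcal N_g(\tau)=\sum_kg(\lambda_k-\tau),\qquad \mathcal Z_g(\y)=\sum_{F_\y(t)=0}g(t).
\]
By Hurwitz's theorem $\mathcal Z_g$ is continuous on $\mathbb T$. Note that $\mathcal Z_g(\er^{\ir\tau\ell})=\sum_{F(t)=0}g(t-\tau)$.

\begin{lemma}\label{lem:mean}
We have $\displaystyle\lim_{T\to\infty}\frac1T\int_0^T\big|\mathcal N_g(\tau)-\mathcal Z_g(\er^{\ir\tau\ell})\big|\,\dr\tau=0$.
\end{lemma}

\begin{proof}
Suppose that $\tau_n\to\infty$ and $\er^{\ir\tau_n\ell}\to\y$. If $t$ is a zero of $F_\y$ of order $d$, then Proposition \ref{prop:quasi}, with $K=4$ and $\delta=o(1)$, gives $d$ eigenvalues at distance $o(1)$ from $\tau_n+t$. Hence $\liminf\mathcal N_g(\tau_n)\ge\mathcal Z_g(\y)$. By compactness of $\mathbb T$, the negative part of $\mathcal N_g(\tau)-\mathcal Z_g(\er^{\ir\tau\ell})$ tends to zero. On the other hand, by \eqref{eq:weyl} and the count of zeros of $F$, both functions have mean value $\frac L\pi\int g$.
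\end{proof}

\subsection{All orders}
Objects attached to $\tilde\Omega$ carry a tilde.

\begin{theorem}\label{thm:inv}
Let $\Omega$ and $\tilde\Omega$ be almost isospectral. Suppose that either both are containers, or both are $m$-gons and $\Omega$ has irrational exponents and rationally independent side lengths. Then, after renumbering the sides of $\tilde\Omega$, we have $\tilde\ell=\ell$ and $\tilde P=P$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\tilde\ell=\ell$ and $\tilde P_0=P_0$.} This step adapts arguments of \cite{KLPPS,KS}. By \eqref{eq:weyl} and \eqref{eq:almost}, $\tilde L=L$ and $|\mathcal N_g-\tilde{\mathcal N}_g|$ has mean value zero. By Lemma \ref{lem:mean}, so does the almost periodic function $|\mathcal Z_g(\er^{\ir\tau\ell})-\tilde{\mathcal Z}_g(\er^{\ir\tau\tilde\ell})|$. It therefore vanishes identically. Taking $\tau=0$ and varying $g$, we see that $F$ and $\tilde F$ have the same zeros, with multiplicities. Both are entire of exponential type and tend to $1$ as $\Im t\to+\infty$. So $\tilde F=F$ by Hadamard's theorem.

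For containers this completes the step. For polygons, put $\ell(J)=\sum_{e\in J}\ell_e$. By \eqref{eq:Ppoly} and our hypotheses, the frequencies $2\ell(J)$ and $L$ are all distinct and all occur in $F$. Hence the $2^m$ numbers $\ell(J)$ are exactly the $2^m$ numbers $\tilde\ell(J)$. This means that $\prod_e(1+\er^{-t\ell_e})=\prod_e(1+\er^{-t\tilde\ell_e})$. Cancelling factors, starting from the shortest side, we find that $\tilde\ell$ is a permutation of $\ell$. After renumbering, the curve $\er^{\ir t\ell}$ is dense in $\mathbb T$, so $\tilde P_0=P_0$.

\emph{Step 2.} Suppose that $\tilde P\neq P$, and let $\sigma^{-p}(\log\sigma)^lQ(\y)$ be the leading term of $\tilde P-P$. Then $Q\neq0$ is a polynomial of degree at most $2m_0$ with $Q(0)=0$. We claim that $Q(\y)=0$ whenever $\y\in\mathbb T$ and $1$ is a simple eigenvalue of $Y(\y)\Sigma_0$.

For such $\y$, the point $t=0$ is a simple zero of $F_\y$. Choose $g$ equal to $1$ near $0$ and with no other zero of $F_\y$ in its support. The set of $\tau>0$ for which $\er^{\ir\tau\ell}$ lies in a given neighbourhood of $\y$ has positive density. So Lemma \ref{lem:mean} gives a sequence $\tau_n\to\infty$ with $\er^{\ir\tau_n\ell}\to\y$ and $\mathcal N_g(\tau_n)\to1$. For large $n$, an interval of fixed length centred at $\tau_n$ then contains at most one eigenvalue of $\Omega$.

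Fix $K>2p+3$. With $Y=Y(\er^{\ir\sigma\ell})$, put
\[
F^K(\sigma)=\det(\Id-Y\Sigma^K),\qquad D(\sigma)=\er^{-\ir\sigma L}\det\big(X^K-Y\overline{X^K}\big)=\er^{-\ir\sigma L}F^K(\sigma)\det X^K.
\]
Since $\overline YY=\Id$, the complex conjugate of $X^K-Y\overline{X^K}$ is $-\overline Y(X^K-Y\overline{X^K})$. Also $\det(-\overline Y)=(-1)^{m_0}\er^{-2\ir\sigma L}$. Hence $\ir^{m_0}D$ is real. The functions $\ir^{m_0}D(\tau_n+t)$ converge locally uniformly to a non-zero multiple of $\er^{-\ir tL}F_\y(t)$, and this limit changes sign at $0$. Therefore $F^K$ has a real zero $\sigma_n=\tau_n+o(1)$. In the same way, $\tilde F^K$ has a real zero $\tilde\sigma_n=\tau_n+o(1)$.

By Proposition \ref{prop:quasi} with $\delta=0$, together with \eqref{eq:almost}, both $\sigma_n$ and $\tilde\sigma_n$ lie within $O(\tau_n^{(3-K)/2})=o(\tau_n^{-p})$ of an eigenvalue of $\Omega$. It must be the same eigenvalue, so $\sigma_n-\tilde\sigma_n=o(\tau_n^{-p})$. As $\tilde F^K$ has bounded derivative,
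\[
o(\sigma_n^{-p})=\tilde F^K(\sigma_n)-F^K(\sigma_n)=\sigma_n^{-p}(\log\sigma_n)^l\big(Q(\y)+o(1)\big).
\]
This proves the claim.

\emph{Step 3.} The polynomial $t\mapsto P_0(t\y)=\det(\Id-tY(\y)\Sigma_0)$ has $2m_0$ distinct roots for some $\y\in\mathbb C^{m_0}$. For $m_0=1$ this is clear from \eqref{eq:Pcont} and \eqref{eq:Ppoly}. For $m_0\ge2$ take $y_e=\delta^e$ and let $\delta\to0$. By \eqref{eq:Ppoly}, for each $k=1,\dots,m$,
\[
\delta^{k(k-1)}P_0(\delta^{-k}t\y)\longrightarrow t^{2k-2}\big(C_{\{1,\dots,k-1\}}+C_{\{1,\dots,k\}}t^2\big).
\]
All the $C_J$ are non-zero, so there are two distinct roots of each size $\delta^{-k}$.

The discriminant is thus a non-zero polynomial in $\y$. Hence for a dense set of $\y\in\mathbb T$ the unitary matrix $Y(\y)\Sigma_0$ has $2m_0$ distinct eigenvalues. For these $\y$, Step 2 shows that $t\mapsto Q(t\y)$ has $2m_0$ roots on the unit circle. It also vanishes at $t=0$, so it vanishes identically. Thus $Q=0$ on $\mathbb T$, which is a contradiction.
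\end{proof}

\section{Recovering the conformal map}\label{s:alg}

\subsection{The corner series}\label{ss:corner}
Suppose that $\mu=\mu_1$ is not a rational combination of $1,\mu_2,\dots,\mu_m$. Then the operation of keeping only the terms whose orders lie in $\mu\mathbb N_0$ is a ring homomorphism of $\Rg$. It fixes $\eps=\eps_1$ and annihilates $\sigma^{-1},\eps_2,\dots,\eps_m$. We apply it to everything constructed in Section \ref{s:quasi}, and drop the index $1$.

All $c_{jn}$ with $j\neq1$ and $n\ge2$ become zero. So $\Sigma$ becomes block diagonal, and all its blocks except the first are those of $\Sigma_0$. Define the \emph{corner series} $\Theta(\eps)$ to be the first block for a container, and the sum of the two off-diagonal entries of the first block for a polygon. By \eqref{eq:Pcont} and the rule stated after \eqref{eq:Ppoly},
\begin{equation}\label{eq:extract}
\begin{aligned}
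&\text{the coefficient of $y^2$ in $P$ becomes}&&\ir\er^{\ir\pi\mu_2/2}\,\Theta&&\text{(container)},\\
&\text{the coefficient of $y_1\cdots y_m$ in $P$ becomes}&&-\Theta\prod_{j\ge2}\sin\tfrac{\pi\mu_j}2&&\text{(polygon)}.
\end{aligned}
\end{equation}

To compute $\Theta$, set $c_n=0$ for $n<0$, and put
\[
D_k=\Gamma(1+k\mu)\,d_k=\sum_{l\ge0}b_lc_{k+1+2l},\qquad
\hat\gamma_{kn}=\frac{\Gamma(1+k\mu)\Gamma(1+n\mu)}{\pi\mu}\,\gamma_{kn}.
\]
The first equality uses Theorem \ref{thm:peters}(iii). By \eqref{eq:g} and the identity $\Gamma(1-n\mu)\Gamma(1+n\mu)=\pi n\mu/\sin\pi n\mu$, the matching conditions \eqref{eq:match} become
\begin{equation}\label{eq:pure}
D_k=\sum_{n\ge1}\hat\gamma_{kn}\,\eps^{k+n}\sin(\pi\mu n)\,D_{-n},\qquad k\ge1.
\end{equation}
Thus $\Theta$ depends only on $\mu$ and the Laurent sequence $x$. The same equations define it for an arbitrary real sequence $x$.

Let $q=\er^{\ir\pi\mu}$. For $\rho\in\{0,1\}$, let $c^{(\rho)}$ be the solution of \eqref{eq:pure} with $c_\rho=1$ and $c_{1-\rho}=0$. Define $2\times2$ matrices $Z$ and $M$ by
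\[
Z_{\rho'\rho}=\sum_{k\ge1}q^kc^{(\rho)}_{2k+\rho'},\qquad M=(\Id+\overline Z)(\Id+Z)^{-1}.
\]
By \eqref{eq:chi} and \eqref{eq:wave}, in the basis of even and odd vectors the first block of $X$ is a real multiple of $\operatorname{diag}(\er^{\ir\chi_0},\er^{\ir\chi_1})(\Id+Z)$. Therefore
\[
\Theta=\er^{-2\ir\chi_0}M_{00}\quad\text{(container)},\qquad
\Theta=\er^{-2\ir\chi_0}\big(M_{00}-q^{-1}M_{11}\big)\quad\text{(polygon)}.
\]
For a container, $\gamma_{kn}=0$ when $k+n$ is odd, so $Z$ is diagonal and $|M_{00}|=1$. We encode $\Theta$ by real power series $I_\rho(\eps)$ without constant terms, defined by
\begin{equation}\label{eq:I}
\er^{2\ir\chi_0}\Theta=\exp(-2\ir I_0)\quad\text{(container)},\qquad
\er^{2\ir\chi_0}\Theta=(1-2\ir I_0)-q^{-1}(1-2\ir I_1)\quad\text{(polygon)}.
\end{equation}
Since $q\notin\mathbb R$, the second equation determines both $I_0$ and $I_1$.

\begin{lemma}\label{lem:linear}
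The coefficient $I_{\rho,N}$ of $\eps^N$ in $I_\rho$ is a polynomial of weight $N$ in the $\hat\gamma_{kn}$, where $\hat\gamma_{kn}$ has weight $k+n$. Its coefficients are rational functions of $q$, finite when $\mu$ is irrational. Its linear part is
\begin{equation}\label{eq:linear}
\sum_{\substack{k+n=N\\ k\equiv n\equiv1+\rho\ (\mathrm{mod}\ 2)}}v_kv_n\,\hat\gamma_{kn},\qquad\text{where }v_k=b_{\lfloor k/2\rfloor}\sin\pi\mu k\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Using the coefficients of $1/b(y)$, we express the $c_n$ with $n\ge2$ through the $D_k$ with $k\ge1$, and then solve \eqref{eq:pure} by iteration. The variable $\eps$ enters only through the products $\hat\gamma_{kn}\eps^{k+n}$, and all other ingredients are rational in $q$. This gives the first two claims.

It follows from \eqref{eq:b} that $b(y)b(q^2y)=(1-qy)^{-1}$. In particular $(1-qy)b(q^2y)$ has real coefficients, that is,
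\[
b_l\sin2l\pi\mu=b_{l-1}\sin(2l-1)\pi\mu .
\]
Hence $v_{2l}=v_{2l-1}$, and by induction all $b_l$ and $v_k$ are non-zero. Taking imaginary parts of the coefficients in $b(y)b(q^2y)=(1-qy)^{-1}$, we also get $\sum_{l=1}^kb_{k-l}v_{2l}=\sin\pi\mu k$. Consequently,
\[
\Im Z_{\rho\rho}=\sum_{k\ge1}\sin(\pi\mu k)\,c^{(\rho)}_{2k+\rho}=\sum_{l\ge1}v_{2l}D^{(\rho)}_{2l-1+\rho}=\sum_{k\ge1,\ k\equiv1+\rho}v_kD^{(\rho)}_k.
\]
To first order in $\hat\gamma$ we have $M=\Id-2\ir\Im Z$, and so $I_\rho=\Im Z_{\rho\rho}$. To order zero, $D^{(\rho)}_{-n}$ equals $b_{\lfloor n/2\rfloor}$ for $n\equiv1+\rho$ and vanishes otherwise. Substituting this into \eqref{eq:pure} gives \eqref{eq:linear}.
\end{proof}

\subsection{The exceptional set}\label{ss:E}
Expressing the $\gamma_{kn}$ through $x$, we regard $I_{\rho,N}$ as a polynomial of weight $N$ in $x$. Let $N$ be even, and let $A_\rho(N)$ be the coefficient of $x_N$ in $I_{\rho,N}$. It comes from \eqref{eq:linear} alone, so $A_0(N)$ is the same for containers and polygons. For polygons and odd $k,l\ge3$, let $B_\rho(k,l)$ be the coefficient of $x_kx_l$ in $I_{\rho,k+l}$. All these coefficients are meromorphic functions of $\mu$, finite at positive irrational points.

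\begin{lemma}\label{lem:nondeg}
None of the functions
\begin{equation}\label{eq:nondeg}
A_0(N),\qquad A_0(k+l)B_1(k,l)-A_1(k+l)B_0(k,l)
\end{equation}
vanishes identically. Here $N\ge2$ is even, and $k,l\ge3$ are odd.
\end{lemma}

\begin{proof}
Fix an irrational $\mu_0$ and let $\mu\to\infty$ along $\mu_0+2\mathbb N$. Then $q$ stays constant. By Lemma \ref{lem:linear}, each coefficient of $I_{\rho,N}$, as a polynomial in $x$, is a fixed linear combination of the products
\[
\mu^{-r/2}\prod_{i=1}^r\Gamma(1+n_i\mu),\qquad n_1+\dots+n_r=N,\quad n_i\ge1,\quad r\ge2.
\]
By Stirling's formula, the logarithm of such a product is
\[
N\mu(\log\mu-1)+\mu\sum_in_i\log n_i+O(\log\mu).
\]
The function $t\log t$ is strictly convex. So $\sum n_i\log n_i$ is strictly largest for the partition $(N-1,1)$. For $N\ge4$, among the remaining partitions it is strictly largest for $(N-2,2)$, which majorises all of them. Denote the corresponding products by $\Pi_1$ and $\Pi_2$. Then $\Pi_2=o(\Pi_1)$, and every other product is $o(\Pi_2)$.

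Partitions with two parts arise only from \eqref{eq:linear}. Since $N$ is even, $(N-1,1)$ occurs only for $\rho=0$, and $(N-2,2)$ only for $\rho=1$. By \eqref{eq:grunsky}, $\gamma_{N-1,1}$ contains $x_N$ but not $x_kx_l$, whereas $\gamma_{N-2,2}$ contains $x_kx_l$ when $k+l=N$. Hence $|A_0(N)|\asymp\Pi_1$ for every even $N$, and for $N=k+l$
\[
|B_1(k,l)|\asymp\Pi_2,\qquad A_1(N)=O(\Pi_2),\qquad B_0(k,l)=O(\Pi_2).
\]
The second function in \eqref{eq:nondeg} therefore has modulus comparable to $\Pi_1\Pi_2$.
\end{proof}

\begin{definition}\label{def:E}
The set $\E$ consists of all rational numbers and all positive zeros of the functions \eqref{eq:nondeg}.
\end{definition}

By Lemma \ref{lem:nondeg}, $\E$ is countable.

\begin{proposition}\label{prop:recover}
Let $\mu>0$, $\mu\notin\E$. Suppose that two real sequences $x$ and $\tilde x$, with zero odd entries in the case of containers, have the same corner series. Then either $\tilde x_k=x_k$ for all $k$, or $\tilde x_k=(-1)^kx_k$ for all $k$. In particular, the corner series of a non-zero sequence is not constant.
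\end{proposition}

\begin{proof}
Suppose first that all odd entries of both sequences vanish. For even $N$, the coefficient $I_{0,N}$ is then $A_0(N)x_N$ plus a polynomial in $x_2,x_4,\dots,x_{N-2}$. So $\tilde x=x$ by induction. This settles the case of containers.

Otherwise, let $p\ge3$ be the least odd index at which one of the two sequences is non-zero. We may discard all monomials containing an odd entry of index less than $p$. A monomial of even weight contains an even number of odd entries. So for even $N<2p$ no odd entries remain in $I_{0,N}$, and $\tilde x_N=x_N$ as before. For even $N\ge2p$,
\begin{equation}\label{eq:system}
I_{\rho,N}=A_\rho(N)\,x_N+B_\rho(p,N-p)\,x_px_{N-p}+\cdots,\qquad\rho=0,1,
\end{equation}
where the omitted terms involve only even entries of index less than $N$ and odd entries of index less than $N-p$. Since $\mu\notin\E$, the system \eqref{eq:system} can be solved for $x_N$ and $x_px_{N-p}$.

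For $N=2p$ this gives $\tilde x_{2p}=x_{2p}$ and $\tilde x_p^2=x_p^2$. Replacing $\tilde x_k$ by $(-1)^k\tilde x_k$ does not change polynomials of even weight, so we may assume that $\tilde x_p=x_p\neq0$. Then \eqref{eq:system} gives $\tilde x_N=x_N$ and $\tilde x_{N-p}=x_{N-p}$ for $N=2p+2,2p+4,\dots$ in turn.

The last claim follows by taking $\tilde x=0$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorems \ref{thm:slosh} and \ref{thm:stek}}
If $\tilde\Omega$ is a polygon with fewer than $m$ corners, mark additional corners of angle $\pi$ on a straight part of its boundary. Both domains now have $m$ corners, and $\tilde P=P$ by Theorem \ref{thm:inv}. We first identify the angles of $\tilde\Omega$.

Let $\mathcal C$ be the cone of non-negative rational combinations of $1,\mu_1,\dots,\mu_m$, and define $\tilde{\mathcal C}$ in the same way. Subsection \ref{ss:corner} applies to every corner of $\Omega$. By Lemma \ref{lem:rigid}, Proposition \ref{prop:recover} and \eqref{eq:extract}, for each $j$ the series $P$ has a non-zero term whose order is a positive multiple of $\mu_j$. By \eqref{eq:semigroup}, all orders in $\tilde P$ belong to $\tilde{\mathcal C}$. Hence $\mathcal C\subset\tilde{\mathcal C}$.

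The rational span of $\mathcal C$ has dimension $m+1$, so $1,\tilde\mu_1,\dots,\tilde\mu_m$ is another basis of this span. By Definition \ref{def:nonres}, the exponents of $\tilde\Omega$ are then non-resonant too. Exchanging the roles of the domains, we get $\tilde{\mathcal C}=\mathcal C$. Comparing the extreme rays of these simplicial cones, we may renumber the corners of $\tilde\Omega$ so that
\[
\tilde\mu_j=r_j\mu_j,\qquad r_j\in\mathbb Q,\quad r_j>0.
\]

We claim that all $r_j=1$. By \eqref{eq:Pcont} and \eqref{eq:Ppoly}, the polynomial $P_0$ determines $\er^{\ir\pi(\mu_1+\mu_2)/2}$ for a container, $\sin\frac{\pi\mu_1}2$ for a $1$-gon, and $\cos\frac{\pi(\mu_1+\mu_2)}2$ for a $2$-gon. In these cases one of the two numbers $\sum_j(r_j\pm1)\mu_j$ is an integer, and the claim follows from rational independence. For $m\ge3$ we argue as in \cite{KLPPS}. For distinct sides $e$ and $e'$, the ratio $C_{\{e\}}C_{\{e'\}}/C_{\{e,e'\}}$ equals $\cos^2\frac{\pi\mu_j}2\neq1$ if they meet at the $j$th corner, and equals $1$ if they do not meet. So for every $j$ there is an $i$ with $\cos^2\frac{\pi\mu_j}2=\cos^2\frac{\pi r_i\mu_i}2$. Rational independence forces $i=j$ and $r_j=1$.

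The exponents therefore agree. By \eqref{eq:extract}, the first corners of $\Omega$ and $\tilde\Omega$ have the same corner series. By Proposition \ref{prop:recover} they have the same Laurent sequence, possibly after reflecting $\tilde\Omega$. Lemma \ref{lem:rigid} completes the proof. \qed

\begin{remark}
If the angles are known in advance, one good corner is enough. Theorem \ref{thm:inv} and the last paragraph show that a container with $\mu_1\notin\E\cup(\mathbb Q+\mathbb Q\mu_2)$ is determined among containers with the same angles. This covers, for instance, a sloping beach facing a vertical wall.
\end{remark}

\subsection{Proof of Theorem \ref{thm:symm}}
By Theorem \ref{thm:inv} and \eqref{eq:Pcont}, the two containers have the same series $\Sigma_{12}+\Sigma_{21}$ and $\det\Sigma$, and $\tilde\mu-\mu\in2\mathbb Z$. In particular $\tilde\mu$ is irrational.

By symmetry, the two corners of $\Omega$ have the same Laurent sequence $x$. Their coordinates have opposite orientations, so $f_2=\kappa/\overline{f_1}$ for some $\kappa>0$. Hence $V^0_{2n}=-\Im\Phi_n(\kappa/f_1)$. Give $\kappa$ weight $2$. Then $g_{1k,2n}=g_{2k,1n}$ is a polynomial of weight $k+n$ in $\kappa$ and $x$. It is divisible by $\kappa$, and equals $-\kappa$ for $k=n=1$.

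Keep only the terms whose orders lie in $\mu\mathbb N_0$. This annihilates $\sigma^{-1}$ and fixes $\eps=\eps_1=\eps_2$. Then $\Sigma=\er^{-2\ir\chi_0}(\Id+\overline Z)(\Id+Z)^{-1}$, where now $Z_{ij}=\sum_{k\ge1}q^kc_{i,2k}$ is computed from the solution with $c_{i0}=\delta_{ij}$. The proof of Lemma \ref{lem:linear} applies without change. It shows that the part of $\Im Z_{ij}$ linear in the coefficients $g$ is given by \eqref{eq:linear} with $\rho=0$ and with $\gamma_{kn}$ replaced by $g_{ik,jn}/n$.

By \eqref{eq:match}, no non-constant term of $\Sigma$ has order less than $2\mu$. So the leading term of the full series $\Sigma_{12}+\Sigma_{21}$ is
\[
4\ir\,\er^{-2\ir\chi_0}\,\frac{\Gamma(1+\mu)^2\sin^2\pi\mu}{\pi\mu}\,\kappa\,\sigma^{-2\mu}\neq0.
\]
The same holds for $\tilde\Omega$, and therefore $\tilde\mu=\mu$ and $\tilde\kappa=\kappa$. Next, for even $N$ the coefficient of $\eps^N$ in $\det\Sigma$ is $-4\ir\,\er^{-4\ir\chi_0}A_0(N)x_N$ plus a polynomial in $\kappa,x_2,\dots,x_{N-2}$. Since $\mu\notin\E$, induction gives $\tilde x=x$, and Lemma \ref{lem:rigid} applies. \qed

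\subsection{Proof of Corollaries \ref{cor:one} and \ref{cor:poly}}
Corollary \ref{cor:one} is the case $m=1$ of Theorem \ref{thm:stek}.

For Corollary \ref{cor:poly}, note that the hypotheses of Theorem \ref{thm:stek} can fail only on countably many level sets of the functions $\sum r_j/\alpha_j$ and $\sum r_e\ell_e$, where $r\in\mathbb Q^m\setminus\{0\}$. These functions are real analytic in the vertices. So it suffices to show that they are not constant on any open set.

The angles can be perturbed freely subject to $\sum\alpha_j=(m-2)\pi$, because the polygon can be closed up again by adjusting the lengths of two non-parallel sides. If $\sum r_j/\alpha_j$ were locally constant, all the numbers $r_j/\alpha_j^2$ would coincide. This would fix the ratios of the angles, which is impossible. If $\sum r_e\ell_e$ were locally constant, then moving one vertex at a time would show that $r_e\mathbf t_e$ does not depend on $e$, where $\mathbf t_e$ is the unit tangent of the side $e$. All sides would then be parallel, which is also impossible. \qed

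\appendix

\section{Proof of Theorem \ref{thm:peters}}\label{app}
We use Peters' representation of the solutions as Laplace integrals \cite{Pe}, see also \cite[Appendix A]{LPPS1}. Writing the density by means of a Mellin integral lets us treat all angles and all orders together.

\subsection{The density}
Fix $0<c<\min(1,\mu)$. For $|\arg\zeta|<a+\frac\pi2$ put
\[
H(\zeta)=-\frac1{2\pi\ir}\int_{c-\ir\infty}^{c+\ir\infty}\frac{\pi\,\zeta^s\,\dr s}{2s\cos\frac{\pi s}2\,\sin as},\qquad h(\zeta)=\zeta^\mu\er^{H(\zeta)}.
\]
These functions are holomorphic, and real for $\zeta>0$. Changing $s$ to $-s$ and crossing the double pole at $0$ gives $H(\zeta)-H(1/\zeta)=-\mu\log\zeta$. Therefore
\begin{equation}\label{eq:hinf}
h(\zeta)=\er^{H(1/\zeta)}=1+O(|\zeta|^{-c})\quad(\zeta\to\infty),\qquad \zeta^{-\mu/2}h(\zeta)\in\mathbb R\quad\text{for }|\zeta|=1.
\end{equation}
The Mellin representation
\[
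\arctan\eta=\frac1{2\pi\ir}\int_{c-\ir\infty}^{c+\ir\infty}\frac{\pi\,\eta^s\,\dr s}{2s\cos\frac{\pi s}2}
\]
gives $H(\er^{\ir a}\eta)-H(\er^{-\ir a}\eta)=-2\ir\arctan\eta$. As $\er^{2\ir a\mu}=-1$, we obtain
\begin{equation}\label{eq:func}
(\ir\eta+1)\,h(\er^{\ir a}\eta)=(\ir\eta-1)\,h(\er^{-\ir a}\eta).
\end{equation}
For $\eta>0$ each side is minus the complex conjugate of the other, so both are purely imaginary.

Equation \eqref{eq:func} continues $h$ meromorphically to the Riemann surface of the logarithm. All poles satisfy $|\zeta|=1$ and $|\arg\zeta|\ge a+\frac\pi2$. Since $h$ has no zeros in the original sector, the points $\zeta_\pm=\er^{\mp\ir(a+\pi/2)}$ are simple poles. The estimate in \eqref{eq:hinf} persists for $\arg\zeta$ in any bounded interval.

Moving the line of integration to the right gives an expansion of $H$ as $\zeta\to0$. It involves the powers $\zeta^{2l-1}$ and $\zeta^{2\mu l}$, $l\ge1$, with logarithms where two poles coincide. If $\mu$ is irrational, all these poles are simple, and the pole $s=2\mu l$ contributes $(-\zeta^{2\mu})^l/(2l\cos\pi\mu l)$. Thus $h$ has an expansion in powers and logarithms with leading term $\zeta^\mu$, and for irrational $\mu$
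\begin{equation}\label{eq:hzero}
h(\zeta)\sim\zeta^\mu\,b(-\zeta^{2\mu})\,(1+h_1\zeta+h_2\zeta^2+\cdots).
\end{equation}
The multiplier in \eqref{eq:func} is holomorphic at $\eta=0$, so $h$ has such an expansion in each rotated sector as well. Consecutive sectors overlap, and hence the expansion is the same in all of them.

\subsection{The solutions}
Set
\[
\Psi_n(z)=\frac1{2\pi\ir}\int\er^{z\zeta}h(\zeta)(\ir\zeta^{-\mu})^n\,\frac{\dr\zeta}\zeta,\qquad\phi_n=-\Re\Psi_n.
\]
The contour comes from infinity along a ray with $\arg(z\zeta)\in(-\pi,-\frac\pi2)$, follows the circle $|\zeta|=2$ anticlockwise, and leaves along a ray with $\arg(z\zeta)\in(\frac\pi2,\pi)$. The choice of the rays is immaterial, and $\Psi_n$ is holomorphic on the Riemann surface of the logarithm. The identity $\overline{\Psi_n(\bar z)}=(-1)^n\Psi_n(z)$ gives the parity of $\phi_n$.

On the ray $z=r\er^{\ir a}$, the substitution $\zeta=\er^{-\ir a}\eta$ gives
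\[
\partial_\nu\phi_n-\phi_n=-\Re\big(\ir\er^{\ir a}\Psi_n'-\Psi_n\big)
=-\Re\frac1{2\pi\ir}\int\er^{r\eta}(\ir\eta-1)h(\er^{-\ir a}\eta)(-\eta^{-\mu})^n\,\frac{\dr\eta}\eta.
\]
The contour may be taken symmetric about the real axis, and the integrand is purely imaginary for $\eta>0$. So this real part vanishes. The condition on the other ray follows by parity.

At infinity, $h(\zeta)(\ir\zeta^{-\mu})^n=\delta_{n0}+O(|\zeta|^{-c})$, and the constant does not contribute to $\Psi_n'$. Enlarging the circle to radius $2/|z|$, we get $\Psi_n'=O(|z|^{c-1})$ as $z\to0$. This proves (i).

\subsection{Asymptotics at infinity}
Let $|\theta|\le a$ and $r\to\infty$. Locally in $\theta$, fix the two rays so that they avoid the poles, and shrink the circle to radius $1/r$. Every pole crossed has $\frac\pi2\le|\arg(z\zeta)|<\pi$, with equality only for $\zeta=\zeta_\pm$ and $\theta=\pm a$. So the residues are exponentially small, except for the one at $\zeta_\pm$ when $\theta$ is near $\pm a$.

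By \eqref{eq:hinf}, the residue of $h(\zeta)\,\dr\zeta/\zeta$ at $\zeta_+$ is a non-zero real multiple of $\ir\zeta_+^{\mu/2}=\er^{\ir\chi_0}$. Write it as $-\varrho\,\er^{\ir\chi_0}$. Moreover,
\[
\ir\zeta_+^{-\mu}=-\er^{\ir\pi\mu/2},\qquad \er^{z\zeta_+}=\er^{-t_+-\ir s_+}.
\]
Hence this pole contributes $\varrho(-1)^n\er^{-t_+}\cos(s_+-\chi_n)$ to $\phi_n$. The contribution of $\zeta_-$ follows by parity.

In the remaining integral we insert the expansion of $h$ at $0$. A remainder $O(|\zeta|^M)$ in $h$ contributes $O(r^{n\mu-M})$. The individual terms are evaluated by Hankel's formula
\[
\frac1{2\pi\ir}\int\er^{z\zeta}\zeta^{-p}\,\frac{\dr\zeta}\zeta=\frac{z^p}{\Gamma(1+p)}
\]
and its derivatives in $p$. Derivatives in $z$ only insert powers of $\zeta$. So $R_n$ has a differentiable expansion whose terms lie in the spaces $\Hp_p$ with $p\le(n-1)\mu$. The two waves satisfy the boundary condition exactly, and hence this expansion is a formal solution. It is therefore a series in the $E_k$, which proves (ii).

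Parity gives $T_{kn}=0$ for even $n-k$. For $k=n-1-2l$, a term $\zeta^\mu(-\zeta^{2\mu})^l$ of $h$ contributes $\ir w^k/\Gamma(1+k\mu)$ to $\Psi_n$, and thus $\Im w^k/\Gamma(1+k\mu)$ to $\phi_n$. The leading term, $l=0$, gives $T_{k,k+1}=1/\Gamma(1+k\mu)\neq0$ for $k\ge1$. If $\mu$ is irrational, then $E_k$ is the only one of the chosen formal solutions with a term of degree $k\mu$, and \eqref{eq:hzero} gives $T_{kn}=b_l/\Gamma(1+k\mu)$. This proves (iii). \qed

\end{document}
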